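# Exact and globally attracting linear localization of zero modes in passive reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A zero mode weakly coupled to a lattice with alternating gain and loss is known to acquire an approximately linear tail, but other modes of that lattice grow faster. Here we show that a reservoir with graded loss and no gain produces an exactly linear tail at exactly zero energy, for every length and every coupling strength. All other modes decay. With saturable gain on one site, this tail attracts almost every initial state at every pump level above threshold. The same holds for polynomial tails of every degree, because a monotone profile turns the competing modes into those of a chain with pure loss. We also prove that an exactly linear zero mode in a long periodic nearest-neighbor reservoir is unstable, and that the best gain margin of a linear tail on $N$ sites is of order $(\ln N)/N$.

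## Introduction

The tail of a trapped wave reflects the mechanism that traps it. Disorder [1], the band gap of the Su-Schrieffer-Heeger (SSH) chain [2], and an imaginary gauge field [3] all give exponential tails. Lattices with gain and loss allow more freedom. Non-Hermitian particle-hole (NHPH) symmetry pins a zero mode at $\mathrm{Re}\,\omega=0$ while its profile changes with the pump [4], and loss on one sublattice can select such a mode for lasing [5,6].

Qi and Ge [7] found that a zero mode can also decay linearly. They attached an SSH chain to a reservoir with coupling $t$ and alternating gain and loss of strength $2t$, and traced the tail to a double root of a recurrence relation. Their effect has three limitations:

- It is approximate, since the coupling to the reservoir moves the energy away from zero.
- At strong coupling, or in a long reservoir, only a zigzag version survives.
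- The mode does not have the highest gain, so in the presence of noise it is recovered by an ensemble average.

Several related results have appeared. An exactly linear profile occurs at the band edge of a reciprocal chain with a tuned impurity [8]. Zero modes have been reshaped by inhomogeneous mass terms [9], graded couplings [10], and nonreciprocity [11]. A zero mode seeded at a boundary can lase alone if the Hamiltonian is asymmetric [12]. Reading off a complex potential from a desired wave is also a known technique [9,13], but it does not control the other modes. To our knowledge, no earlier work obtains a linear zero-mode tail that the dynamics selects.

In this work we remove all three limitations, using only reciprocal couplings. With sites counted from the far end of the reservoir, the loss profile and its tail are

$$\gamma_n=\frac{2t}{n},\qquad |\Psi_n|\propto n. \tag{1}$$

Below we first verify equation (1) and show that every monotone tail is stable, both linearly and under gain saturation. We then explain why periodic reservoirs fail and determine how strongly the competing modes can be suppressed. All results are analytical.

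## Results

**Model.** The reservoir has sites $n=1,\dots,N$ with on-site potentials $-i\gamma_n$. A coupling $t_n>0$ joins sites $n$ and $n+1$. Site $N+1\equiv c$ is the contact site of the system, and $t_N\equiv t'$ is the system-reservoir coupling.

The system is a finite lattice of any dimension with sublattices $A\ni c$ and $B$, joined by a real coupling matrix $T$. We assume that without gain and loss it has exactly one zero mode, which lives on $A$ and does not vanish at $c$. Deleting row $c$ from $T$ then leaves an invertible square matrix $T'$. Examples are an odd SSH chain, with or without coupling disorder, and a single resonator. We put gain $g$ on the contact and, following Ref. [5], loss $\kappa>0$ on $B$. We write $s^2=\sum_jT_{cj}^2$.

In $i\,d\Psi/d\tau=H\Psi$ we substitute $\Psi_n=i^n\phi_n$, $\Psi_A=i^{N+1}a$ and $\Psi_B=i^Nb$. With $\phi_0=0$, $a_c=\phi_c$, and $a'$ denoting the other components of $a$, we obtain

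$$
\begin{aligned}
\dot\phi_n&=t_n\phi_{n+1}-t_{n-1}\phi_{n-1}-\gamma_n\phi_n\quad(n\le N),\\
\dot\phi_c&=g\phi_c-t'\phi_N-(Tb)_c,\\
\dot a'&=-T'b,\qquad \dot b=T^{\mathsf T}a-\kappa b .
\end{aligned}\tag{2}
$$

The matrix $M$ of these equations is real, which expresses NHPH symmetry. Its eigenvalues are $\lambda=-i\omega$. The *gain margin* $\Delta$ of a mode $\omega_0$ is the minimum of $\mathrm{Im}\,\omega_0-\mathrm{Im}\,\omega_\mu$ over all other eigenvalues, counted with multiplicity.

**Exact linear localization.** Take any positive numbers $v_1,\dots,v_N,v_c$, set $v_0=0$ and $r=v_N/v_c$, and choose

$$\gamma_n=\frac{t_nv_{n+1}-t_{n-1}v_{n-1}}{v_n},\qquad g=g_c\equiv t'r. \tag{3}$$

Then $\phi_n=v_n$ and $b=0$, with $a$ the original zero mode scaled to $a_c=v_c$, is a stationary solution of equation (2). Its energy is exactly zero.

Now let $t_n=t$ for $n<N$ and $v_n=n$. For $t'\le t$ we take $v_c=(N+1)t/t'$. This gives equation (1) on every reservoir site, with

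$$r=\frac{N}{N+1}\frac{t'}{t},\qquad g_c=\frac{N}{N+1}\frac{t'^2}{t}.$$

For $t'>t$ we take $v_c=2N$, so that $r=1/2$. Only the loss next to the contact changes, to $\gamma_N=2t'-t(N-1)/N>0$. Thus for every $N$ and $t'$ the reservoir is passive, the tail is exactly linear, and $r<1$.

**Origin of stability.** To isolate the competing modes, define

$$u_n=\frac{\phi_n}{v_n},\qquad J_n=t_nv_nv_{n+1},\qquad y_n=J_n(u_{n+1}-u_n),$$

with $y_0=0$. All $y_n$ vanish on the zero mode. Equations (2) and (3) give

$$v_n^2\,\dot u_n=y_n+y_{n-1}\qquad(n\le N). \tag{4}$$

Suppose first that the system is a single resonator with $g=g_c$. Equation (4) then also holds at the contact, with $y_{N+1}=0$. Subtracting consecutive equations, we find for $z_n=y_n/\sqrt{J_n}$ that

$$\dot z_n=d_nz_{n+1}-d_{n-1}z_{n-1}-\Gamma_nz_n,\qquad z_0=z_{N+1}=0, \tag{5}$$

where

$$d_n=\frac{\sqrt{J_nJ_{n+1}}}{v_{n+1}^2},\qquad \Gamma_n=t_n\left(\frac{v_{n+1}}{v_n}-\frac{v_n}{v_{n+1}}\right). \tag{6}$$

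This is a Darboux transformation, as used for supersymmetric laser arrays [14], although here the partner chain (5) is only a tool and is never built. Its spectrum is that of the lattice with the zero mode removed.

The partner has reciprocal couplings, and its site $n$ is lossy exactly when $v_{n+1}>v_n$. An increasing profile therefore makes all competing modes decay, whatever the couplings are. Conversely, if $v_{n+1}<v_n$ on some bond, a large $t_n$ makes $\sum\Gamma_n$ negative, and some mode grows.

In Methods we extend this argument to every system of our model and to saturable gain.

*Result 1. Let $0<v_1<\dots<v_N<v_c$, let the losses be given by equation (3), and suppose that*

$$r^2+s^2/\kappa^2<1. \tag{7}$$

*(a) At $g=g_c$ the eigenvalue $\omega=0$ is simple, and*

$$\Delta\ge\min(\Gamma_1,\dots,\Gamma_{N-1},\delta_S)>0.$$

*Here $\delta_S$ depends only on the system, on $t'$, and continuously on $r$.*

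*(b) Let $g=G(|\phi_c|^2)$, where $G$ is continuously differentiable, $G'<0$, and $G(\infty)<g_c<G(0)$. Every initial state outside a set of measure zero converges to a stationary multiple of the zero mode. Its contact intensity $I_*$ solves $G(I_*)=g_c$.*

Part (b) includes $G=g_0/(1+|\phi_c|^2)$ for every $g_0>g_c$. No second lasing mode appears at any pump level, and the gain adjusts itself to $g_c$.

Since $r<1$ for the linear tail, condition (7) can be met at every coupling by a sufficiently large $\kappa$. In that tail $\Gamma_n=t/n+t/(n+1)$, so

$$\Delta\ge\min(2t/N,\ \delta_S).$$

The SSH chain of Ref. [7] has $s=t'=0.2t$. For it, $\kappa\ge0.21t$ suffices at every length, and $\delta_S$ is bounded below independently of $N$.

**Polynomial tails and tolerance to errors.** Monotonicity can be checked directly from the losses. Keep $t_n=t$ for $n<N$, and let $\ell_n=t/\gamma_n>0$ be the local absorption length, with $\ell_0=0$. We claim that

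$$\ell_n-\ell_{n-1}<1\qquad(1\le n\le N) \tag{8}$$

implies $v_1<\dots<v_N$ and $r<t'/t$. Result 1 then applies whenever $t'^2/t^2+s^2/\kappa^2\le1$.

To see this, let $\rho_n=t_nv_{n+1}/(tv_n)$. Equation (3) gives $\rho_1=1/\ell_1>1$ and $\rho_n=1/\ell_n+1/\rho_{n-1}$. If $1<\rho_{n-1}\le1+1/\ell_{n-1}$, then

$$1<1+\frac1{\ell_n}-\frac1{1+\ell_{n-1}}\le\rho_n\le1+\frac1{\ell_n},$$

and the claim follows by induction.

The losses $\gamma_n=2pt/n$ satisfy condition (8) for every $p>1/2$. Their recurrence $v_{n+1}-v_{n-1}=2pv_n/n$ is that of the Mittag-Leffler polynomials [15], up to normalization, and it is solved by

$$\sum_{n\ge1}v_nx^{n-1}=\frac{(1+x)^{p-1}}{(1-x)^{p+1}} .$$

For integer $p$, the attracting tail is therefore exactly a polynomial of degree $p$. Doubling the losses in equation (1) gives $v_n=n^2$, and tripling them gives $v_n=n(2n^2+1)/3$.

The linear tail also tolerates errors. Let $\gamma_n=2t(1+\eta_n)/n$ with $|\eta_n|\le\eta\le1/2$, and set $v_1=1$. The ratio $w_n=v_n/n$ obeys

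$$(n+1)w_{n+1}=(n-1)w_{n-1}+2(1+\eta_n)w_n .$$

Hence $w_n$ lies between the products $\prod_{m=2}^n(1\mp2\eta/m)$, and

$$n^{1-2\eta}\le v_n\le n^{1+2\eta}.$$

Linearity thus survives relative errors $\eta\ll1/\ln N$, and stability is guaranteed as long as condition (8) holds. In the alternating reservoir, a uniform relative error $\eta$ turns the zero-energy tail into a sine or hyperbolic sine of wave number about $\sqrt{2\eta}$. That reservoir requires $\eta\ll1/N^2$.

**Periodic reservoirs.** The instability in Ref. [7] cannot be cured by a better unit cell.

*Result 2. Let the couplings $t_1,\dots,t_{N-1}$ and the real numbers $\gamma_n$ have period $Q$, with $N\ge5Q+2$. Suppose that a zero mode $\omega_0=i\lambda_0$ has an amplitude $|\Psi_n|$ that is positive, linear in $n$, and nonconstant in the reservoir. Then $t_n=t$ is uniform and $\gamma_n+\lambda_0=\pm2t(-1)^n$.*

*Suppose also that the system has real equations of motion and, with its contact deleted, has no mode growing faster than the zero mode. Then at least $\lfloor N/2\rfloor-1$ modes of the lattice outgrow the zero mode, and*

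$$\Delta<-2t\cos\frac{2\pi}{N+1}.$$

Up to a uniform loss, the reservoir of Qi and Ge is therefore the only periodic one with an exactly linear zero mode, and its instability rate approaches at least $2t$.

A periodic reservoir can be stable if linearity is required on one sublattice only. Take $N$ odd and uniform coupling $t$, with loss $\kappa$ on the odd sites and none on the even sites. Equation (3) is then solved by

$$v_n=\begin{cases}\kappa n/2t,&n\text{ even},\\ 1,&n\text{ odd},\end{cases}\qquad g_c=\frac{2t'^2}{(N+1)\kappa}. \tag{9}$$

This is the case $\alpha=-1$ of Ref. [7], set aside there because one sublattice has constant amplitude. The fraction of the reservoir intensity on that sublattice is only of order $(t/\kappa N)^2$. We show in Methods that the conclusion of Result 1(b) holds for this mode whenever $\kappa^2>s^2+t'^2$.

**Optimal gain margin.** Finally, we ask how large $\Delta$ can be. The upper bound below needs no symmetry.

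*Result 3. (a) Consider a reservoir with Hermitian nearest-neighbor couplings of modulus at most $t$ and arbitrary complex on-site potentials $\varepsilon_n$, attached at site $N$ to a system of $N_S$ sites. Suppose that a mode $\omega_0$ has $|\Psi_n|\propto n$ in the reservoir, and that $\mathrm{Im}(\omega_0-\varepsilon_n)\le K$ in the system and on site $N$. Then*

$$\Delta\le\frac{2t(1+\ln N)+(N_S+1)K}{N+N_S-1}. \tag{10}$$

*(b) The passive tapered reservoir*

$$t_n=t\left(1-\frac n{2N}\right),\qquad \gamma_n=t\left(\frac{4N+1}{2Nn}-\frac3{2N}\right) \tag{11}$$

*has the tail $v_n=n$. There is an absolute constant $\beta>0$ such that, for all large $N$,*

$$\Delta\ge\beta\,t\,\frac{\ln N}{N}.$$

*This holds for a single resonator at $t'=t/2$. It holds for every system of our model at sufficiently small $t'$, depending on $N$.*

For a fixed system and bounded $K$, the optimal margin is thus of order $t(\ln N)/N$. The taper removes slow band-edge modes from the weakly absorbing region near the contact. Part (b) is proved in Supplementary Note 1.

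## Discussion

We have shown that linear localization can be exact and can emerge from noise as the only lasing state. It requires neither weak coupling nor gain in the reservoir, and it is the first member of a family of stable polynomial tails. For linear propagation in waveguides, adding a uniform loss $g_c$ gives a fully passive array in which the linear tail is the longest-lived mode.

The price is a graded reservoir, which Result 2 shows to be unavoidable for exact linearity in long nearest-neighbor chains, together with loss on the empty sublattice of the system. The margin must shrink with length in a chain, although other geometries, such as star networks, can keep a size-independent margin [16].

Our nonlinear result assumes instantaneous saturation, no amplitude-phase coupling, and no detuning. We have not treated carrier dynamics, and we have determined the order of the optimal margin but not its constant.

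## Methods

**Lyapunov function.** The construction follows the spirit of the Popov criterion [17] and of the mixed potentials of Brayton and Moser [18]. Set

$$h=g_c-g,\qquad f=(Tb)_c,\qquad Y=y_N/v_c .$$

The contact equation becomes

$$Y=\dot\phi_c+f+h\phi_c. \tag{12}$$

For the reservoir we use $\mathcal E=\sum_{n=1}^N|y_n|^2/2J_n$. Its derivative is $\sum_n\mathrm{Re}[y_n^*(\dot u_{n+1}-\dot u_n)]$. We sum by parts and use equation (4), which gives $\mathrm{Re}[(y_{n-1}-y_n)^*\dot u_n]=(|y_{n-1}|^2-|y_n|^2)/v_n^2$. The result is

$$\dot{\mathcal E}=-\sum_{n<N}\Gamma_n\frac{|y_n|^2}{J_n}-\frac{|Y|^2}{r^2}+\mathrm{Re}(Y^*\dot\phi_c). \tag{13}$$

For the system, equation (2) gives $\ddot a'=-T'\dot b$, $\ddot b=T^{\mathsf T}\dot a-\kappa\dot b$ and $T^{\mathsf T}a=\dot b+\kappa b$. Since $\dot f=(T\dot b)_c$, it follows that

$$
\begin{aligned}
\tfrac12\tfrac{d}{d\tau}\big(|\dot b|^2+|\dot a'|^2\big)&=\mathrm{Re}(\dot f^*\dot\phi_c)-\kappa|\dot b|^2,\\
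\tfrac12\tfrac{d}{d\tau}\big(|T^{\mathsf T}a|^2+|\dot a'|^2\big)&=\mathrm{Re}[(\dot f+\kappa f)^*\dot\phi_c]-\kappa|\dot a'|^2 .
\end{aligned}
$$

Define $W=(|T^{\mathsf T}a|^2+|\dot b|^2+2|\dot a'|^2)/2\kappa$, which is a quadratic form in the state $(a,b)$. Adding the two identities and using $|\dot f|\le s|\dot b|$, we find

$$\dot W\le\mathrm{Re}(f^*\dot\phi_c)+\frac{s^2}{\kappa^2}|\dot\phi_c|^2-\Big(|\dot b|-\frac s\kappa|\dot\phi_c|\Big)^2-|\dot a'|^2. \tag{14}$$

For the gain, let $V=0$ in part (a), where $h=0$. In part (b), let

$$V=\frac12\int_{I_*}^{|\phi_c|^2}[g_c-G(I)]\,dI\ \ge0 .$$

In both cases $\dot V=h\,\mathrm{Re}(\phi_c^*\dot\phi_c)$.

Now put $\mathcal L=\mathcal E+W+V$. Adding the three derivatives and eliminating $f+h\phi_c$ with equation (12) yields

$$\dot{\mathcal L}\le-\sum_{n<N}\Gamma_n\frac{|y_n|^2}{J_n}-D, \tag{15}$$

$$D=\Big|\frac Yr-r\dot\phi_c\Big|^2+\Big(1-r^2-\frac{s^2}{\kappa^2}\Big)|\dot\phi_c|^2+\Big(|\dot b|-\frac s\kappa|\dot\phi_c|\Big)^2+|\dot a'|^2 .$$

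Under condition (7), $D$ is at least a positive multiple of $|Y|^2+|\dot\phi_c|^2+|\dot b|^2+|\dot a'|^2$.

**Proof of Result 1.** The last term of $\mathcal E$ equals $|Y|^2/2t'r$. Also $b=-T'^{-1}\dot a'$ and $T^{\mathsf T}a=\dot b+\kappa b$, so $W$ is at most a multiple of $|\dot b|^2+|\dot a'|^2$. Therefore

$$D\ge2\delta_S\big(|y_N|^2/2J_N+W\big),$$

with $\delta_S>0$ depending only on the stated quantities. Equation (15) becomes

$$\dot{\mathcal L}\le-2\min(\Gamma_1,\dots,\Gamma_{N-1},\delta_S)\,(\mathcal E+W). \tag{16}$$

The form $\mathcal E+W$ vanishes exactly on multiples of the zero mode. For $h=0$, its square root is therefore an exponentially decaying norm on the quotient by that mode. This proves part (a), including simplicity.

In part (b), $V\to\infty$ as $|\phi_c|\to\infty$, so the sublevel sets of $\mathcal L$ are compact. By LaSalle's invariance principle [17], every orbit approaches the set where $\dot{\mathcal L}=0$. On that set the state is a multiple of the zero mode, and $D=0$ together with equation (12) gives $h\phi_c=0$. Limit sets are connected, so each orbit tends either to the origin or to the circle of zero modes with $|\phi_c|^2=I_*$.

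Near this circle $V$ is comparable to $|h\phi_c|^2$, because $G'(I_*)<0$. Equation (12) bounds $|h\phi_c|^2$ by a multiple of $D$, so $\mathcal L$ decays exponentially. The same equation bounds $|\dot\phi_c|$ by a multiple of $\sqrt{\mathcal L}$. Hence the phase converges too.

It remains to exclude the origin. The determinant $\det(-M)$ is affine in $g$ and vanishes at $g_c$. Its slope is minus the minor with site $c$ deleted. This minor is the product of a reservoir block and a system block:

$$\frac{t_1\cdots t_N\,v_c}{v_1}\,\det(T'T'^{\mathsf T})>0 .$$

The first factor follows because the leading minors of the reservoir obey the same recurrence as $t_1\cdots t_nv_{n+1}/v_1$. Thus $\det(-M)<0$ at $g=G(0)$, and the linearization at the origin has a positive eigenvalue.

By the center-stable manifold theorem [19], orbits that remain near such an equilibrium lie on a $C^1$ manifold of lower dimension. The states that converge to the origin lie in countably many preimages of this manifold under the flow, and so form a null set. This proves part (b).

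**Proof of Result 2.** The recurrence starting at $n=1$ is real, so we may write the mode as $\phi_n=e_nx_n$. Here $e_n=\pm1$, and $x_n=n+x_0$ has one sign throughout the reservoir. Put $\sigma_n=e_ne_{n+1}$ and $\hat\gamma_n=\gamma_n+\lambda_0$. For $2\le n\le N-1$,

$$t_n\sigma_n(x_n+1)-t_{n-1}\sigma_{n-1}(x_n-1)=\hat\gamma_nx_n. \tag{17}$$

Each residue class modulo $Q$ contains at least five such sites, so two of them share the pair $(\sigma_{n-1},\sigma_n)$. For that pair, equation (17) holds at two values of $x_n$ and hence identically. This forces $t_n=t_{n-1}$ and $|\hat\gamma_n|=2t_n$, so the couplings are uniform.

If $\sigma_n=\sigma_{n-1}$ at some such site, equation (17) would give $|x_n|=1$. Then $x_{n-1}$ or $x_{n+1}$ would vanish, which is excluded. So $\sigma_n$ alternates, and so does $\hat\gamma_n=2t\sigma_n$. Periodicity extends this to the two end sites.

Let $\chi_n(\lambda)$ be the characteristic polynomial of the first $n$ reservoir sites. It obeys $\chi_n=(\lambda+\gamma_n)\chi_{n-1}+t^2\chi_{n-2}$. With $\lambda=\lambda_0+2t\sin\theta$, induction gives

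$$\chi_{2m}=(-t^2)^m\frac{\sin(2m+1)\theta}{\sin\theta},\qquad \chi_{2m+1}=(\lambda+\gamma_1)(-t^2)^m\frac{\sin(2m+2)\theta}{\sin2\theta}.$$

At $\theta_j=j\pi/(N+1)$, for $j=1,\dots,\lfloor N/2\rfloor$, the polynomial $\chi_N$ vanishes and $\chi_{N-1}$ alternates in sign.

The characteristic polynomial of the whole lattice is $\chi_S\chi_N+t'^2\chi_S^-\chi_{N-1}$. Here $\chi_S$ and $\chi_S^-$ belong to the system with and without its contact. By assumption $\chi_S^->0$ for $\lambda>\lambda_0$, so there is a root between each pair of consecutive $\theta_j$. The largest root satisfies

$$\lambda-\lambda_0>2t\sin\theta_{\lfloor N/2\rfloor-1}\ge2t\cos\frac{2\pi}{N+1}.$$

**Stability of the tail (9).** The whole lattice is now bipartite, with loss $\kappa$ on one sublattice. We include the reservoir in $T$. Inequality (14) did not use the invertibility of $T'$, so it still holds with $s^2$ replaced by $s^2+t'^2$. The enlarged $T'$ has full row rank.

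Split the state as $X=X^0+X^1$, where $X^0=(a^0,b^0)$ is the multiple of the zero mode with the same $\phi_c$. Then $T^{\mathsf T}a^0=\kappa b^0$ and $T'b^0=0$. Consequently $T^{\mathsf T}a^0$ is orthogonal to $T^{\mathsf T}a^1$, and $\kappa|b^0|^2=g_c|\phi_c|^2$. It follows that

$$W(X)=\tfrac12g_c|\phi_c|^2+W(X^1),$$

and $W$ is positive definite on states $X^1$.

Take $\mathcal L=W(X^1)+V$. With $\dot\phi_c=G\phi_c-f$, inequality (14) shows that $-\dot{\mathcal L}$ dominates $|\dot\phi_c|^2+|\dot b|^2+|\dot a'|^2$ when $\kappa^2>s^2+t'^2$. The minor of $-M$ with site $c$ deleted is a positive multiple of $\det(T'T'^{\mathsf T})$. Thus $\dot b$ and $\dot a'$ control $X^1$, and the origin is unstable. The convergence argument for Result 1(b) now applies.

**Proof of Result 3(a).** Normalize $|\Psi_n|=n$, and define the current $j_n=\mathrm{Im}(H_{n,n+1}\Psi_n^*\Psi_{n+1})$ with $j_0=0$. It satisfies $|j_n|\le tn(n+1)$. The eigenvalue equation gives $\mathrm{Im}(\omega_0-\varepsilon_n)=(j_n-j_{n-1})/n^2$. Summation by parts yields

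$$\sum_{n<N}\mathrm{Im}(\omega_0-\varepsilon_n)\le t\sum_{n=1}^{N-2}\frac{2n+1}{n(n+1)}+\frac{tN}{N-1}=2t\sum_{n<N}\frac1n .$$

The other sites contribute at most $(N_S+1)K$. By the invariance of the trace, the sum over all sites equals $\sum_\mu\mathrm{Im}(\omega_0-\omega_\mu)$, which is at least $(N+N_S-1)\Delta$. This gives equation (10).

## Supplementary Note 1: Logarithmic margin of the tapered reservoir

Set $t=1$ and $L=\ln N$, and let $N$ be large. We write $C$ for positive absolute constants, and $X\lesssim Z$ for $X\le CL^CZ$.

Equation (11) follows from equation (3) with $v_n=n$ and $t'v_c=(N+1)/2$. We consider two chains of the form (5), extending the formula for $t_n$ where needed:

- the isolated reservoir, with $d_n=t_n$ and $\Gamma_n=\gamma_n$;
- the partner for a single resonator at $t'=1/2$, with $d_n^2=t_nt_{n+1}[1-(n+1)^{-2}]$ and $\Gamma_n=t_n[1/n+1/(n+1)]$.

Both have the following properties:

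1. $1/3\le d_n\le1-n/2N$, and $d_n=1-n/2N+O(n^{-2}+N^{-1})$.
2. $d_{n-1}-d_n\ge1/4N$ for $n\ge\sqrt N$.
3. $1/2n\le\Gamma_n\le3/n$.
4. The first differences of $d_n$ and $\Gamma_n$ are $O(n^{-2}+N^{-1})$, and their second differences are $O(n^{-3}+N^{-2})$.

We show that neither chain has an eigenvalue $\omega=E-i\delta$ with $\delta\le\beta_0L/N$, for a small absolute constant $\beta_0\le1/4$.

This proves Result 3(b) with $\beta=\beta_0/2$. For a single resonator the claim is immediate. For a general system, let $t'\to0$, so that $g_c\to0$. The spectrum tends to that of the isolated reservoir together with that of the system. The nonzero eigenvalues of the system solve $\lambda(\lambda+\kappa)+\sigma^2=0$, where $\sigma>0$ is a singular value of $T$, so they decay at rates independent of $N$. Continuity of the spectrum gives the claim.

Suppose then that such an eigenvalue exists. By symmetry we may take $E\ge0$. With $\psi_n=i^nz_n$ and $\eta_n=\Gamma_n-\delta$,

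$$d_n\psi_{n+1}+d_{n-1}\psi_{n-1}=(E+i\eta_n)\psi_n. \tag{S1}$$

The flux $F_n=d_n\mathrm{Im}(\psi_n^*\psi_{n+1})$ obeys

$$F_n-F_{n-1}=\eta_n|\psi_n|^2,\qquad F_0=F_N=0. \tag{S2}$$

We will show that the loss leaves a wave traveling in one direction only, and that its flux is too large to vanish at site $N$.

**Step 1: position of the turning point.** Put $n_*=N(2-E)\le2N$. Multiply equation (S1) at site $j$ by $\psi_j^*$, take the real part, and sum over $j>n$. Using $2|\psi_j\psi_{j+1}|\le|\psi_j|^2+|\psi_{j+1}|^2$ and property 1, we obtain

$$\sum_{j>n}(j-1-n_*)|\psi_j|^2\le\frac N2|\psi_n|^2. \tag{S3}$$

For $n=0$ this says $\langle j\rangle\le n_*+1$, where the average has weights $|\psi_j|^2$. Equation (S2) and Jensen's inequality give

$$\delta=\langle\Gamma_j\rangle\ge\frac1{2(n_*+1)} .$$

Hence $\delta>0$ and $n_*\ge N/L$. Define

$$\bar n=\min\big(N,\lfloor n_*-NL^{-6}\rfloor\big)\ge N/2L .$$

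**Step 2: a traveling wave up to $\bar n$.** The ratio $R_n=d_n\psi_{n+1}/\psi_n$ satisfies

$$R_n=\Phi_n(R_{n-1}),\qquad \Phi_n(R)=E+i\eta_n-d_{n-1}^2/R,\qquad R_1=E+i\eta_1 .$$

Fix $\alpha=1/100$. For $N^\alpha\le n\le\bar n$, let $q_n^2=d_{n-1}^2-E^2/4$. By property 1, $q_n^2$ is comparable to $(n_*-n)/N\ge L^{-6}$. In particular, $\sum_n1/q_n\le CN$.

In this range $|\eta_n|\lesssim1/n$, and $\Phi_n$ has the fixed point

$$\mu_n^0=\tfrac12(E+i\eta_n)+i\sqrt{d_{n-1}^2-\tfrac14(E+i\eta_n)^2}.$$

It satisfies $|\mu_n^0-E/2-iq_n|\lesssim1/n$. The multiplier $k_n=\Phi_n'(\mu_n^0)$ is bounded, and $|1-k_n|\ge q_n/C$. We correct the fixed point by setting

$$\mu_n=\mu_n^0+\nu_n,\qquad \nu_n=\frac{k_n(\mu_{n-1}^0-\mu_n^0)}{1-k_n}.$$

Property 4 gives $|\nu_n|\lesssim n^{-2}+N^{-1}$ and $|\nu_n-\nu_{n-1}|\lesssim n^{-3}+N^{-2}$. A Taylor expansion about $\mu_n^0$ gives

$$\Phi_n(\mu_{n-1})-\mu_n=k_n(\nu_{n-1}-\nu_n)+O(|\mu_{n-1}-\mu_n^0|^2).$$

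The hyperbolic distance $\epsilon_n$ between $\Phi_n(\mu_{n-1})$ and $\mu_n$ in the upper half-plane therefore obeys $\epsilon_n\lesssim n^{-3}+N^{-2}$. Hence $\sum_n\epsilon_n\lesssim N^{-2\alpha}$.

We measure the error by

$$\xi_n=\frac{|R_n-\mu_n|}{2\sqrt{\mathrm{Im}R_n\,\mathrm{Im}\mu_n}},$$

which is the hyperbolic sine of half the hyperbolic distance. The map $R\mapsto E-d_{n-1}^2/R$ is an isometry. Let $w$ and $w'$ be its images of $R_{n-1}$ and $\mu_{n-1}$, so that $\mathrm{Im}\,w'=q_n(1+o(1))$. Adding $i\eta_n$ and applying the triangle inequality gives

$$\xi_n\le e^{\epsilon_n}(\vartheta_n\xi_{n-1}+\epsilon_n),\qquad \vartheta_n^{-2}=\Big(1+\frac{\eta_n}{\mathrm{Im}\,w}\Big)\Big(1+\frac{\eta_n}{\mathrm{Im}\,w'}\Big).$$

For $n\le\sqrt N$ we have $\eta_n\ge1/3n$. Thus $\mathrm{Im}R_n\ge1/3n$ and $|R_n|\le Cn$, so $\xi_n\lesssim N^{3\alpha/2}$ at $n=\lceil N^\alpha\rceil$. From there until $\sqrt N$ we have $\vartheta_n\le1-1/15n$. Since $(\tfrac12-\alpha)/15-\tfrac32\alpha>\alpha$, we get $\xi_n\le N^{-\alpha}$ at $n=\lfloor\sqrt N\rfloor$.

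For larger $n$, as long as $\xi_{n-1}\le1$, we have $\mathrm{Im}\,w\ge q_n/C$. Because $\eta_n\ge-\delta$, the ratio $R_n$ stays in the upper half-plane and $\vartheta_n\le1+C\delta/q_n$. The product of these factors is at most $e^{C\delta N}\le N^{C\beta_0}$. Choose $\beta_0$ so that $C\beta_0\le\alpha/4$. Induction then gives $\xi_n\le N^{-\alpha/2}$ up to $\bar n$, and therefore

$$R_{\bar n}=E/2+iq_{\bar n}+o(q_{\bar n}). \tag{S4}$$

Since $R_N=0$, this rules out $\bar n=N$.

**Step 3: the turning region.** Now $n\equiv\bar n<N$, and $q_n$ is comparable to $L^{-3}$. Normalize $|\psi_n|=1$ and put $P=\sum_{j>n}|\psi_j|^2$. Equations (S4) and (S2) give $q_n/2\le F_n\le\delta P$, so

$$P\ge NL^{-4}/C. \tag{S5}$$

For an upper bound we use the Turán-type form familiar from Jacobi matrices [20],

$$U_j=|d_j\psi_{j+1}-E\psi_j/2|^2+(d_j^2-E^2/4)|\psi_j|^2 .$$

It is symmetric under $\psi_j\leftrightarrow\psi_{j+1}$. Using this symmetry and equation (S1), we find

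$$U_{j-1}-U_j=(d_{j-1}^2-d_j^2)|\psi_j|^2-\eta_j(F_j+F_{j-1}). \tag{S6}$$

Moreover $U_N=d_N^2|\psi_N|^2\ge0$, and equation (S4) gives $U_n\le CL^{-6}$.

For $j>n$ we have $|\eta_j|\le CL/N$. Equations (S2) and (S3) therefore give

$$\sum_{j>n}|\eta_j|\big(|F_j|+|F_{j-1}|\big)\le\frac{CL^2}{N^2}\sum_{j>n}(j-n)|\psi_j|^2\le\frac{CL^2}{N^2}\big(NL^{-6}P+N\big).$$

Summing equation (S6) over $j>n$ and using property 2, we obtain

$$CL^{-6}\ge\frac{P}{6N}-\frac{CP}{NL^4}-\frac{CL^2}{N}.$$

Hence $P\le CNL^{-6}$. For large $N$ this contradicts equation (S5), which completes the proof.
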